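\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Positive Mass Theorem\\
with Corners along a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miao's Positive Mass Theorem for metrics with corners
along a hypersurface $\Sigma$, including the strict inequality. We first show
that a corner at which the mean curvature drops strictly can be removed,
without loss of scalar curvature, by replacing $|t|$ with a smooth convex
function in one formula. We then deduce the theorem from Dirichlet problems on
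the two sides of $\Sigma$.
\end{abstract}

\section{Introduction and Statement of Results}

The Positive Mass Theorem (PMT) of R.~Schoen and S.-T.~Yau \cite{SY} says that
a smooth asymptotically flat manifold of non-negative scalar curvature has
non-negative mass. P.~Miao \cite{Miao} extended it to metrics that have a
corner along a hypersurface, under a condition on the mean curvature proposed
by R.~Bartnik \cite{Bartnik}. The purpose of this paper is to give a simpler
proof of that extension.

Throughout, $M$ is a connected, oriented, smooth manifold of dimension
$n\ge3$ without boundary, and $\Omega\subset M$ is a relatively compact domain
with smooth boundary $\Sigma$ whose complement is diffeomorphic to the
complement of a ball in $\R^n$. We put $M_-=\overline\Omega$ and
$M_+=M\setminus\Omega$.

\begin{definition}
A {\bf metric with corners along $\Sigma$} is a pair $\G=(g_-,g_+)$ of metrics
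on $M_-$ and $M_+$, each $C^2$ up to the boundary, whose restrictions to
$T\Sigma$ coincide.
\end{definition}

\begin{definition}
A metric $g$ is {\bf asymptotically flat} if, in coordinates $x\in\R^n$ on the
complement of a compact set and with $r=|x|$,
\[
 g_{ij}-\delta_{ij}=O_2(r^{-p}),\qquad R(g)=O(r^{-q})
\]
for some $p>\frac{n-2}{2}$ and $q>n$ (see \cite{Sch}). Here $R$ is the scalar
curvature, and $w=O_2(r^{-p})$ means
$|w|+r|\partial w|+r^2|\partial^2w|=O(r^{-p})$. Its {\bf mass} is
\[
 m(g)=\frac{1}{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}
 \sum_{i,j}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r}\,d\sigma ,
\]
where $S_r$ is the coordinate sphere and $\omega$ is the area of the unit
sphere in $\R^n$. For a pair $\G$, both notions refer to $g_+$.
\end{definition}

As in \cite{Miao}, we assume that the {\bf classical PMT} holds in dimension
$n$. We need only the following form of it: \emph{a smooth, complete,
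asymptotically flat metric with $R\ge0$ on a connected oriented $n$-manifold
without boundary has $m\ge0$.} See \cite{SY,Sch} for $n\le7$ and \cite{BW} for
recent work in higher dimensions.

Let $\nu_\pm$ be the $g_\pm$-unit normals of $\Sigma$ that point out of
$\Omega$, and let $H_\pm=\operatorname{div}_\Sigma\nu_\pm$ be the corresponding
mean curvatures.

\begin{theorem}[{\cite[Theorem 1]{Miao}}]\label{main}
Let $\G$ be an asymptotically flat metric with corners along $\Sigma$. If
$R(g_-)\ge0$, $R(g_+)\ge0$ and
\begin{equation}\tag{H}
 J:=H_--H_+\ge0\quad\text{on }\Sigma,
\end{equation}
then $m(\G)\ge0$. If in addition $J>0$ at some point, then $m(\G)>0$.
\end{theorem}

\begin{remark}
With this convention the unit sphere in $\R^n$ has $H=n-1$. In \cite{Miao} the
metrics are also required to be $C^{2,\alpha}_{loc}$ away from $\Sigma$; we do
not use this. The rigidity statement for $n=3$ in \cite[Theorem 2]{Miao} is a
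separate result, which we do not reprove.
\end{remark}

The original proof mollifies $\G$ at two scales. This creates negative scalar
curvature, which is removed by conformal factors that have to be estimated
uniformly in the mollification parameter. Strict positivity then takes a
second family of conformal factors and a concentration argument. Other proofs
of the inequality $m\ge0$ use spinors \cite{ST,LL}, the Ricci flow \cite{MS},
or, for $n=3$ and $H_2(M)=0$, potential theory combined with Miao's
mollification \cite{AKM}. One can also perturb to strict inequalities and then
invoke a local gluing theorem, such as that of Brendle, Marques and Neves
\cite[Theorem 5]{BMN} or that of B\"ar and Hanke \cite{BH}. See \cite{Jau} for
this strategy in the study of the Bartnik mass, and \cite{JW} for a
perturbation to strict inequalities in the spacetime setting.

We also perturb first, but we need no gluing theorem. Our proof rests on two
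observations. The first is that a corner with $J>0$ is removed by a single
explicit formula, and the scalar curvature does not decrease (Section
\ref{smoothing}). The second is that, if $J>0$ somewhere, the harmonic
extension of a bump function on $\Sigma$ gives a conformal change that
preserves the hypotheses and lowers the mass (Section \ref{strict}). No
estimate for a degenerating family of equations is required. Besides the
classical PMT, the only analytic tools are Schauder theory for the Laplacian,
the maximum principle and the Hopf boundary point lemma
\cite[Chapters 3 and 6]{GT}.

\section{Condition (H) in Gaussian Coordinates}\label{gauss}

In this section $g_-$ and $g_+$ are smooth up to $\Sigma$. Let $t$ be the
signed distance to $\Sigma$, negative in $\Omega$. The two normal exponential
maps identify a neighborhood of $\Sigma$ with
$\Sigma\times(-\epsilon,\epsilon)$. As in \cite{Miao}, we use this product to
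join the smooth structures of $M_-$ and $M_+$. The resulting manifold
$\tilde M$ is diffeomorphic to $M$ \cite[Chapter 8]{Hirsch}. On it $\G$ is a
continuous metric $g$, and near $\Sigma$
\[
 g=dt^2+\gamma(t),\qquad \gamma(t)=\gamma_\pm(t)\ \text{ for }\pm t\ge0,
 \qquad \gamma_-(0)=\gamma_+(0).
\]
Extend $\gamma_-$ and $\gamma_+$ smoothly past $t=0$, write $'$ for
$\partial_t$, and define the smooth families of tensors
\[
 \bar\gamma=\tfrac12(\gamma_++\gamma_-),\qquad
 k(t)=\frac{\gamma_+(t)-\gamma_-(t)}{2t}
     =\frac12\int_0^1(\gamma_+'-\gamma_-')(\tau t)\,d\tau .
\]
The second fundamental form of a slice is $A=\frac12\gamma'$. Hence
\begin{equation}\label{corner}
 \gamma=\bar\gamma+|t|\,k,\qquad \tr_\gamma k\big|_{t=0}=H_+-H_-=-J .
\end{equation}

For any metric $dt^2+\gamma(t)$, the Gauss equation and the evolution equation
of $H$ give $R=R(\gamma)-2H'-H^2-|A|^2$, that is,
\begin{equation}\label{scal}
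 R=-\tr_\gamma\gamma''+Q(\gamma),\qquad
 Q(\gamma)=R(\gamma)+\tfrac34|\gamma'|_\gamma^2-\tfrac14(\tr_\gamma\gamma')^2 .
\end{equation}
All we need to know about $Q$ is that, in a chart of $\Sigma$, it is a smooth
function of $\gamma$, $\partial_x\gamma$, $\partial_x^2\gamma$ and $\gamma'$.
By (\ref{corner}) the only singularity of $g$ is the factor $|t|$, and by
(\ref{scal}) its second derivative enters $R$ with coefficient $J$.

\section{Smoothing a Strict Corner}\label{smoothing}

\begin{prop}\label{round}
Suppose that $g_\pm$ are smooth up to $\Sigma$ and $J>0$ on $\Sigma$. For all
small $\delta>0$ there is a smooth metric $g_\delta$ on $\tilde M$ that equals
$g$ outside $\Sigma\times[-\delta,\delta]$ and satisfies
$R(g_\delta)\ge R(g)$ on $\tilde M\setminus\Sigma$.
\end{prop}

\begin{proof}
Fix a smooth even function $\psi\ge0$ with support in $[-1,1]$ and integral
$1$, which is \emph{non-increasing on} $[0,\infty)$. Let
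\[
 \rho(t)=\int_{\R}|t-\delta\tau|\,\psi(\tau)\,d\tau,\qquad f(t)=\rho(t)-|t| .
\]
Then $\rho$ is smooth and even, $\rho''(t)=\frac2\delta\psi(\frac t\delta)$,
and $f=0$ for $|t|\ge\delta$. For $0<t\le\delta$ we have
$f'(t)=-\int_t^\delta\rho''$. Both $\rho''$ and $|f'|$ are non-increasing on
this interval, so
\begin{equation}\label{key}
 |f'|\le\min\{1,\delta\rho''\},\qquad |f|\le\delta|f'|
 \qquad\text{for }0<|t|\le\delta .
\end{equation}
Define $g_\delta=dt^2+\gamma_\delta(t)$ near $\Sigma$, where
\[
 \gamma_\delta=\bar\gamma+\rho\,k=\gamma+f\,k ,
\]
and $g_\delta=g$ elsewhere. The first expression shows that $g_\delta$ is
smooth. The second shows that it equals $g$ for $|t|\ge\delta$ and is positive
definite when $\delta$ is small.

We work in finitely many charts of $\Sigma$, on $0<|t|\le\delta$, with
constants independent of $\delta$. By (\ref{key}), the quantities on which $Q$
depends stay bounded and change by $O(|f'|)$ when $\gamma$ is replaced by
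$\gamma_\delta$. Moreover $\gamma''$ is bounded, and
\[
 \gamma_\delta''-\gamma''=\rho''k+2f'k'+fk''=\rho''k+O(|f'|).
\]
Therefore (\ref{scal}) gives
\[
 R(g_\delta)-R(g)=-\rho''\tr_{\gamma_\delta}k+O(|f'|).
\]
Now $-\tr_{\gamma_\delta}k=J+O(\delta)$ by (\ref{corner}), and
$|f'|\le\delta\rho''$ by (\ref{key}). Hence
\[
 R(g_\delta)-R(g)\ge(J-C\delta)\,\rho'',
\]
which is non-negative once $C\delta\le\min_\Sigma J$.
\end{proof}

\begin{remark}
Smoothing corners under a lower bound on scalar curvature goes back to Gromov
and Lawson \cite{GL}; see also \cite{Gromov,BH}, and \cite{RW} for Perelman's
method of splines. The construction closest to ours is in
\cite[Section 3]{BMN}, where the difference of two metrics is divided by a
boundary defining function and multiplied by a concave profile. That
construction has to reach one of the two metrics exactly, which takes a
second, logarithmic cut-off, and it allows a small loss of curvature. Here
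both sides are rounded at once, in the manner of the regularized maximum of
two functions \cite[Chapter I]{Dem}, and the monotonicity of $\psi$ lets the
main term absorb every error.
\end{remark}

Gaussian coordinates of a $C^2$ metric lose derivatives. We avoid this
difficulty by using the fact that strict inequalities survive approximation.

\begin{prop}\label{strictcase}
Let $\G$ be an asymptotically flat metric with corners along $\Sigma$. If
$R(g_\pm)>0$ on $M_\pm$ and $J>0$ on $\Sigma$, then $m(\G)\ge0$.
\end{prop}

\begin{proof}
By mollification and a partition of unity, there are metrics $h_\pm$ on
$M_\pm$, smooth up to $\Sigma$, such that $h_\pm-g_\pm$ and its first two
derivatives are bounded by any prescribed positive continuous function. The
tensor $h_+|_{T\Sigma}-h_-|_{T\Sigma}$ is smooth and $C^2$-small. Extend it to
$M_-$ by means of a fixed collar and cut-off function, and add it to $h_-$.
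Then $h_-$ and $h_+$ induce the same metric on $\Sigma$. If the approximation
is close enough, the pair $(h_-,h_+)$ has $J>0$ and
\[
 0<R(h_\pm)<2R(g_\pm),\qquad h_+-g_+=O_2(r^{-n}).
\]
In particular it is asymptotically flat with mass $m(\G)$. Applied to this
pair, Proposition \ref{round} gives a smooth complete metric on $\tilde M$
that equals $h_+$ near infinity and has $R\ge0$ away from $\Sigma$, hence
everywhere. The classical PMT shows that its mass $m(\G)$ is non-negative.
\end{proof}

\section{Proof of Theorem \ref{main}}

Decreasing $p$ if necessary, we assume $\frac{n-2}2<p<n-2$. We write $\Delta$
and $R$ for the Laplacian and the scalar curvature of $g_\pm$ on $M_\pm$. For
a continuous function $w$ on $M$ that is $C^2$ on each of $M_\pm$, let
$\partial_\pm w$ be the derivative of $w|_{M_\pm}$ along $\nu_\pm$, and put
\[
 [w]=\partial_-w-\partial_+w .
\]

\subsection{Conformal Changes}

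The following lemma is standard. We include the proof for completeness.

\begin{lemma}\label{dir}
Let $\varphi\in C^\infty(\Sigma)$, and let $\eta\in C^\infty(M)$ be a constant
multiple (possibly zero) of $r^{-n-1}$ for large $r$. There is a continuous
function $w$ on $M$, of class $C^2$ on each of $M_\pm$, with
\begin{equation}\label{dirichlet}
 \Delta w=-\eta\ \text{ on }M_\pm,\qquad w=\varphi\ \text{ on }\Sigma,\qquad
 w=O_2(r^{-p}).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $\Delta$ are $C^1$ up to $\Sigma$. So on a compact region
with smooth boundary, the Dirichlet problem with smooth data has a
$C^{2,\alpha}$ solution \cite[Theorem 6.14]{GT}. This settles $M_-$.

Since $\Delta r^{-p}=-\big(p(n-2-p)+o(1)\big)r^{-p-2}$, we can fix $r_0$ so
that $\Delta r^{-p}\le-|\eta|$ for $r\ge r_0$. For $j>2r_0$, let $w_j$ solve
the problem on the part of $M_+$ inside $S_j$, with $w_j=0$ on $S_j$. Let
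$\mu_j$ be the maximum of $|w_j|$ on the part inside $S_{2r_0}$. The maximum
principle gives, with $C$ independent of $j$,
\[
 |w_j|\le(\mu_j+C)(r_0/r)^p\ \text{ for }r_0\le r\le j,\qquad
 \mu_j\le C+\max_{S_{2r_0}}|w_j| .
\]
Thus $\mu_j\le C+2^{-p}(\mu_j+C)$, and $\mu_j$ is bounded. By the Schauder
estimates a subsequence converges to a solution $w=O(r^{-p})$. The same
estimates on rescaled annuli give $w=O_2(r^{-p})$.
\end{proof}

For $w$ as in (\ref{dirichlet}), the divergence theorem shows that the flux
\begin{equation}\label{flux}
 F(w)=-\lim_{r\to\infty}\int_{S_r}\partial_\nu w
     =-\int_\Sigma\partial_+w+\int_{M_+}\eta
\end{equation}
is finite. If $|s|$ is small, then $u=1+sw$ is positive, and
$\G_s=u^{\frac4{n-2}}\G$ is again a metric with corners. With
$a=\frac{4(n-1)}{n-2}$, its scalar curvature, its jump of mean curvature and
its mass are
\begin{align}
 R_s&=u^{-\frac{n+2}{n-2}}\,\big(Ru+as\,\eta\big),\label{Rs}\\
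 J_s&=u^{-\frac{n}{n-2}}\,\big(Ju+\tfrac a2\,s\,[w]\big),\label{Js}\\
 m(\G_s)&=m(\G)+\tfrac{2}{(n-2)\omega}\,s\,F(w).\label{ms}
\end{align}
The first two are the usual transformation laws, and (\ref{Rs}) shows that
$\G_s$ is asymptotically flat. For the third, note that the integrand defining
the mass changes by $-as\,\partial_rw+O(r^{-2p-1})$, and that $2p+1>n-1$.

Let $v$ be the solution of (\ref{dirichlet}) with $\varphi=1$ and $\eta=0$.
Then $v=1$ on $M_-$ and $v<1$ on $M_+\setminus\Sigma$, so the Hopf lemma gives
\begin{equation}\label{hopf}
 [v]=-\partial_+v>0\quad\text{on }\Sigma .
\end{equation}

\subsection{Non-negativity of the Mass}\label{nonneg}

Let $z$ solve (\ref{dirichlet}) with $\varphi=0$ and some $\eta$ that is
positive everywhere. By (\ref{hopf}) we can fix $\epsilon>0$ so that
$w=v+\epsilon z$ has $[w]>0$. Also $-\Delta w=\epsilon\eta>0$. For small
$s>0$, (\ref{Rs}) and (\ref{Js}) therefore give $R_s>0$ and $J_s>0$, and
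Proposition \ref{strictcase} gives $m(\G_s)\ge0$. Letting $s\to0$ in
(\ref{ms}), we obtain $m(\G)\ge0$.

\subsection{Strict Positivity of the Mass}\label{strict}

Suppose that $J>0$ somewhere. Choose a smooth function $\varphi\ge0$ on
$\Sigma$, not identically zero, with support in $\{J>0\}$. Let $w$ solve
(\ref{dirichlet}) with this $\varphi$ and $\eta=0$. By the maximum principle,
$w\ge0$.

We claim that $\G_s$ satisfies the hypotheses of Theorem \ref{main} for small
$s<0$. By (\ref{Rs}), $R_s\ge0$. On the support of $\varphi$, $J$ has a
positive lower bound, so $J_s>0$ there when $|s|$ is small. At every other
point of $\Sigma$, $w$ attains its minimum value $0$. At such a point
$\partial_-w\le0\le\partial_+w$, so $s[w]\ge0$, and $J_s\ge0$ by (\ref{Js}).
This proves the claim, and Section \ref{nonneg} gives $m(\G_s)\ge0$.

Finally, apply Green's identity to $v$ and $w$ on $M_+$. There is no
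contribution from infinity because $2p+1>n-1$. With (\ref{flux}) and
(\ref{hopf}) we get
\[
 F(w)=-\int_\Sigma v\,\partial_+w=-\int_\Sigma\varphi\,\partial_+v>0 .
\]
Since $s<0$, (\ref{ms}) yields $m(\G)>m(\G_s)\ge0$. The proof of Theorem
\ref{main} is complete. \qed

\begin{remark}
Conformal factors that solve a Dirichlet problem on one side of $\Sigma$, with
boundary value $1$, are used together with the Hopf lemma in
\cite[Section 5]{Miao} to study the zero mass case. In Section \ref{strict} it
is the non-constant boundary value that replaces the concentration argument of
\cite[Section 4.2]{Miao}: the jump of mean curvature can decrease only on the
support of $\varphi$, where it is positive to begin with.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKM} V.~Agostiniani, C.~Karapiperi and L.~Mazzieri,
\emph{Riemannian Penrose inequality for manifolds with corners via non-linear
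potential theory}, arXiv:2606.27155.

\bibitem{BH} C.~B\"ar and B.~Hanke,
\emph{Boundary conditions for scalar curvature}, arXiv:2012.09127.

\bibitem{Bartnik} R.~Bartnik, \emph{Energy in general relativity}, in: Tsing
Hua Lectures on Geometry and Analysis, International Press, 1997, 5--27.

\bibitem{BMN} S.~Brendle, F.~C.~Marques and A.~Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
Invent. Math. {\bf 185} (2011), 175--197.

\bibitem{BW} S.~Brendle and Y.~Wang,
\emph{A dimension descent scheme for the positive mass theorem in arbitrary
dimension}, arXiv:2604.08473.

\bibitem{Dem} J.-P.~Demailly,
\emph{Complex Analytic and Differential Geometry}, online book.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{Gromov} M.~Gromov, \emph{Metric inequalities with scalar curvature},
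Geom. Funct. Anal. {\bf 28} (2018), 645--726.

\bibitem{GL} M.~Gromov and H.~B.~Lawson,
\emph{Spin and scalar curvature in the presence of a fundamental group. I},
Ann. of Math. {\bf 111} (1980), 209--230.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{JW} H.~C.~Jang and A.~F.~Wood,
\emph{A spacetime positive mass theorem with corners via mollification},
arXiv:2607.19320.

\bibitem{Jau} J.~L.~Jauregui,
\emph{Smoothing the Bartnik boundary conditions and other results on Bartnik's
quasi-local mass}, arXiv:1806.08348.

\bibitem{LL} D.~A.~Lee and P.~G.~LeFloch,
\emph{The positive mass theorem for manifolds with distributional curvature},
Comm. Math. Phys. {\bf 339} (2015), 99--120.

\bibitem{MS} D.~McFeron and G.~Sz\'ekelyhidi,
\emph{On the positive mass theorem for manifolds with corners},
Comm. Math. Phys. {\bf 313} (2012), 425--443.

\bibitem{Miao} P.~Miao,
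\emph{Positive mass theorem on manifolds admitting corners along a
hypersurface}, Adv. Theor. Math. Phys. {\bf 6} (2002), 1163--1182.

\bibitem{RW} P.~Reiser and D.~J.~Wraith,
\emph{A generalization of the Perelman gluing theorem and applications},
arXiv:2308.06996.

\bibitem{Sch} R.~Schoen,
\emph{Variational theory for the total scalar curvature functional for
Riemannian metrics and related topics}, Lecture Notes in Math. {\bf 1365},
Springer, 1989, 120--154.

\bibitem{SY} R.~Schoen and S.-T.~Yau,
\emph{On the proof of the positive mass conjecture in general relativity},
Comm. Math. Phys. {\bf 65} (1979), 45--76.

\bibitem{ST} Y.~Shi and L.-F.~Tam,
\emph{Positive mass theorem and the boundary behaviors of compact manifolds
with nonnegative scalar curvature}, J. Differential Geom. {\bf 62} (2002),
79--125.

\end{thebibliography}

\end{document}
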